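\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CY}{\mathcal Y}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}

\begin{document}
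\title[Milnor fibre cohomology]{Milnor fibre cohomology: products, monodromy and a second stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehrer and Zhang expressed the integral cohomology groups of the Milnor fibre of a finite Coxeter group in terms of the noncrossing algebra. We refine their formula so that it gives the cup product and the monodromy, and extend it to well-generated complex reflection groups. We then evaluate this cohomology over $\C$ for $\Sym_n$, in a range where the monodromy is non-trivial. For each eigenvalue of prime power order we find the first non-zero group of the eigenspace. We prove that it generates the eigenspace freely over the monodromy invariants, through a number of degrees which is linear in $n$. This determines the Betti numbers, characters, monodromy and Hodge numbers up to degree about $4n/9$.
\end{abstract}
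\maketitle

Let $W$ be a finite reflection group, with hyperplane complement $M$ and non-reduced Milnor fibre $F$. For real $W$, Lehrer and Zhang \cite[\S4.3]{LZ22}, building on \cite{BFW18,Zha22}, proved that
\begin{equation}\label{eq:LZ}
H^*(F/W;\Z)[-1]\cong\frac{\CA\omega\cap\omega\CA}{\omega\CA\omega},
\end{equation}
together with a similar formula for $F$. Here $\CA$ is the noncrossing algebra and $\omega$ is the sum of its generators. These are isomorphisms of abelian groups. The appendix of \cite{LZ22} evaluates them over $\C$ by machine for $\Sym_n$, $n\le8$, and leaves open the monodromy and the mixed Hodge structure.

We strengthen this in two ways. Theorem \ref{thm:ring} adds the cup product and the monodromy to \eqref{eq:LZ}, for every well-generated $W$ and every quotient of $F$ by a subgroup of $W$. Theorem \ref{thm:main}, which is the deeper result, determines these structures in type $A$ in a range of degrees, for all ranks. Let $F_n$ be the reduced Milnor fibre of $\Sym_n$, and let $\zeta\neq1$ be an $\binom n2$-th root of unity of prime power order $d$. Put $h=d$ or $2d$ according as $d$ is odd or even, $k=\lfloor n/h\rfloor$ and $b=k(h-2)$. We show that the cup product of eigenspaces
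\begin{equation}\label{eq:cup}
H^b(F_n)_\zeta\ot H^i(F_n)_1\longrightarrow H^{b+i}(F_n)_\zeta
\end{equation}
is an isomorphism when $k\ge3i+2$, and that the first factor then has dimension $1$ or $2$. The second factor is the known cohomology of the projectivised complement. For example, if $n=3k$ or $3k+1$ and $3j\le4k-2$, then
\[
\dim H^j(F_n)=e_j(2,3,\dots,n-1)+2e_{j-k}(2,3,\dots,n-1),
\]
where $e_j$ is the elementary symmetric function.

The closest earlier results known to us are these. Settepanella \cite{Set04} proved that the monodromy on $H^j(F_n)$ is trivial for $j$ up to about $n/3$, and Miller and Tosteson \cite{MT21} found the stable integral homology. Our range begins where Settepanella's ends. Small values of $n$ are treated in \cite{CS98,Den02,DL16,LZ22}. The $\Sym_n$-invariant part of $H^*(F)$ is known in all degrees \cite{DPS01}, and we use this. Ma \cite{Ma26} has general vanishing theorems for braid group homology which yield the slope $(h-2)/h$, so we claim no novelty for vanishing below degree $b$. Our subject is what lies on and above that line. As for Theorem \ref{thm:ring}, the simplicial model of $F$ in \cite{BFW18} already carries the monodromy, and the point is to transfer it to $\CA$. The Koszul duality between $\CA$ and the dual braid monoid is due to Josuat-Verg\`es and Nadeau \cite{JN21}.

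The proofs of the two theorems are independent. We do not determine $H^*(F_n)$ in all degrees, and we do not claim that the bound $3i+2$ is optimal.

\section{Notation and background}

\subsection{The noncrossing algebra}
Let $W$ be a finite Coxeter group or an irreducible well-generated complex reflection group. Put $Q=\prod_H\ell_H^{e_H}$, where $\ell_H$ defines the reflecting hyperplane $H$ and $e_H$ is the order of its pointwise stabiliser. Then $F=Q^{-1}(1)$, and the monodromy $\mu$ is induced by multiplication by $\exp(2\pi\sqrt{-1}/\deg Q)$.

Let $\ell_T$ be reflection length, let $\gamma$ be a Coxeter element (as in \cite{Bes15} in the complex case), and let $\CL=[e,\gamma]$ be the interval in the absolute order. Call $(w_1,\dots,w_p)$ \emph{admissible} if all $w_i\ne e$ and $w_1\cdots w_p$ is an element of $\CL$ of length $\sum\ell_T(w_i)$. The admissible sequences are the simplices $[w_1|\cdots|w_p]$ of a complex $K$, whose faces are those of the bar construction. We use two known facts.
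\begin{enumerate}
\item[(K1)] $\CL$ is shellable \cite{ABW07,Muh15}. Hence the open interval $(e,w)$ has reduced integral cohomology only in degree $\ell_T(w)-2$.
\item[(K2)] $K$ is homotopy equivalent to $M/W$. The loop $[w]$ maps to $w$ in $W$, and to $\ell_T(w)$ under $Q_*:\pi_1(M/W)\to\Z$ \cite{BW02,CMW04,Bes15}.
\end{enumerate}

\begin{definition}
The graded ring $\CA$ has generators $a_t$ of degree $1$, for the reflections $t\in\CL$. Its relations are $a_{t_1}\cdots a_{t_p}=0$ if $(t_1,\dots,t_p)$ is not admissible, and $\sum_{t_1t_2=w}a_{t_1}a_{t_2}=0$ for $w\in\CL$ of length $2$. Put $\omega=\sum_ta_t$.

For a subgroup $G\le W$, let $\CA_G=\bigoplus_{x\in G\backslash W}1_x\CA$, where the $1_x$ are orthogonal idempotents with sum $1$, and $1_xa_t=a_t1_{xt}$.
\end{definition}

We have $\omega^2=0$ and $\CA_W=\CA$. For real $W$, the vanishing lemma of \cite[\S2]{LZ22} shows that $\CA$ is the algebra in \eqref{eq:LZ}.

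\subsection{The braid arrangement}
Outside Section \ref{sec:ring}, coefficients are complex. Let $M_n$ be the space of $n$ distinct ordered points of $\C$, let $U_n$ be its quotient by the affine group, and put
\[
F_n=\Big\{z\in\C^n:\prod_{i<j}(z_i-z_j)=1\Big\}.
\]
Let $L_\zeta$ be the rank one local system on $M_n$ with monodromy $\zeta$ around each hyperplane. Call $n$ \emph{resonant} if $\zeta^{\binom n2}=1$. If $n$ is not resonant, then $L_\zeta$ is non-trivial on the $\C^*$-orbits, and so is acyclic. If $n\ge2$ is resonant, then $L_\zeta$ descends to $U_n$, and we have the standard identifications
\begin{equation}\label{eq:eigen}
H^*(F_n)_\zeta=H^*(U_n,L_\zeta),\qquad H^*(M_n,L_\zeta)=H^*(U_n,L_\zeta)\ot H^*(\C^*).
\end{equation}
They respect cup products. Conventions which interchange $\zeta$ and $\zeta^{-1}$ do not affect our statements. The group $H^i(F_n)_1=H^i(U_n)$ has dimension $e_i(2,\dots,n-1)$ and Hodge type $(i,i)$.

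Let $\C_q$ be the representation of the braid group $B_n$ in which each standard generator acts by $q$. The following is the main theorem of \cite{DPS01}, after applying universal coefficients.

\begin{theorem}\label{thm:DPS}
Suppose that $-q$ has order $h\ge3$. If $n=kh$ or $kh+1$ with $k\ge1$, then $H_j(B_n,\C_q)$ has dimension $1$ for $j=k(h-2)$ and $j=k(h-2)+1$, and is zero for other $j$. If $n\not\equiv0,1\pmod h$, it is zero for all $j$.
\end{theorem}

\section{Products and monodromy}\label{sec:ring}

\begin{theorem}\label{thm:ring}
Let $G\le W$.
\begin{enumerate}
\item With differential $u\mapsto\omega u-(-1)^pu\omega$ in degree $p$, the differential graded ring $\CA_G$ is quasi-isomorphic to $C^*(M/G;\Z)$.
\item There is an isomorphism of graded groups
\[
H^*(F/G;\Z)\cong\frac{\{u\in\CA_G:\omega u\omega=0\}}{\omega\CA_G+\CA_G\omega}.
\]
The map $u\mapsto u\omega$ identifies the right side with $(\CA_G\omega\cap\omega\CA_G)/\omega\CA_G\omega$, raising degrees by one.
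\item If $u$ has degree $p$, then $\mu[u]=[u']$ for any $u'$ with $\omega u'=(-1)^pu\omega$. Moreover $[u]\cup[v]=[uv']$ for any $v'$ representing $\mu^p[v]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (K2), $M/G$ is homotopy equivalent to the cover of $K$ with simplices $(x;w_1|\cdots|w_p)$, $x\in G\backslash W$, in which the zeroth face replaces $x$ by $xw_1$. For a cochain $f$ on this cover, put
\[
\pi(f)=\sum f(x;t_1|\cdots|t_p)\,1_xa_{t_1}\cdots a_{t_p},
\]
summed over the simplices whose entries are reflections. By the monomial relations, $\pi$ takes the Alexander--Whitney product to the product of $\CA_G$. In $\pi(\delta f)$ the inner faces contribute zero by the quadratic relations, and the outer faces contribute $\omega\pi(f)-(-1)^p\pi(f)\omega$.

Filter the cochains by $\ell_T(w_1\cdots w_p)$, and $\CA_G$ by degree. The associated graded cochain complex has one factor for each pair $(x,w)$. For $w\ne e$ this is the reduced cochain complex of $(e,w)$, shifted by $2$. By (K1) its only cohomology is the top cokernel. This cokernel is the free abelian group on the reduced factorisations of $w$, modulo the quadratic relations, and so is the $w$-component of $1_x\CA$. Hence $\pi$ is a quasi-isomorphism, which proves (1).

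If we omit the zeroth face in $K$, we obtain the augmented cochain complex of the poset $\CL\setminus\{e\}$, which is a cone. The same filtration therefore shows that right multiplication by $\omega$ is exact on $\CA$. Omitting the last face gives the same for left multiplication. Since $\CA_G=\bigoplus1_x\CA=\bigoplus\CA1_x$, both multiplications are exact on $\CA_G$.

The pull-back of $\exp:\C\to\C^*$ along $Q:M/G\to\C^*$ is $F/G\times\C$, and its deck group acts by the monodromy. By (K2) it corresponds to the set $(G\backslash W)\times\Z$, on which $[t]$ acts by $(x,m)\mapsto(xt,m+1)$. The proof of (1) applies to this cover. It gives as a model for $F/G$ the ring of sequences $(u_m)_{m\in\Z}$ in $\CA_G$, where for $u$ of degree $p$
\begin{equation}\label{eq:seq}
(uv)_m=u_mv_{m+p},\qquad(\delta u)_m=\omega u_{m+1}-(-1)^pu_m\omega,\qquad(\mu u)_m=u_{m+1}.
\end{equation}

We claim that $u\mapsto u_0$ induces the isomorphism in (2). A cocycle satisfies $\omega u_0\omega=0$. Conversely, if $\omega u_0\omega=0$, exactness lets us solve the cocycle equations for $u_1$ and $u_{-1}$. These again satisfy $\omega u_{\pm1}\omega=0$, so we can continue in both directions.

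A coboundary has $u_0\in\omega\CA_G+\CA_G\omega$. Conversely, let $u$ be a cocycle with $u_0=\omega z_1+(-1)^pz_0\omega$. Then
\[
\omega(u_1-(-1)^pz_1\omega)=0,\qquad(u_{-1}-\omega z_0)\omega=0.
\]
Exactness provides $z_2$ and $z_{-1}$ with $u_{\pm1}=(\delta z)_{\pm1}$, and continuing gives $u=\delta z$. This proves the claim.

The last sentence of (2) follows at once from exactness. Part (3) follows from \eqref{eq:seq}. The choice of $v'$ is immaterial because $u\omega\in\omega\CA_G$.
\end{proof}

\begin{example}
Let $G=W=I_2(m)$, with $\gamma=t_it_{i-1}$ for $i\in\Z/m$. Then $H^1(F/W;\Z)=\CA_1/\Z\omega$ and $a_{t_i}\omega=\omega a_{t_{i-1}}$, so $\mu[a_{t_i}]=-[a_{t_{i-1}}]$. For $m=3$ the characteristic polynomial is $s^2-s+1$, the Alexander polynomial of the trefoil.
\end{example}

\section{The eigenspaces in type $A$}

\subsection{The stability theorem}
Let $\zeta$ have prime power order $d>1$. Put $h=d$ if $d$ is odd and $h=2d$ if $d$ is even. Then $h\ge3$, and $n$ is resonant precisely when $n\equiv0,1\pmod h$.

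\begin{theorem}\label{thm:main}
Let $n=kh$ or $kh+1$ with $k\ge2$, and put $b=k(h-2)$.
\begin{enumerate}
\item $H^j(F_n)_\zeta=0$ for $j<b$.
\item $H^b(F_n)_\zeta$ has dimension $1$ if $d$ is odd, and $2$ if $d$ is even. The alternating group $\Alt_n$ acts trivially on it.
\item The cup product \eqref{eq:cup} is an isomorphism whenever $k\ge3i+2$.
\end{enumerate}
\end{theorem}

The proof runs to the end of Section \ref{sec:proof}, and its plan is as follows. We assemble the twisted homology of the spaces $M_{kh}$ into an algebra $\CH$. It carries a bracket, and cap product with a class of degree $b$ maps it to the untwisted homology. We show that this map is bijective, in a range, on the subalgebra generated under product and bracket by one operation on $h$ points. We then prove by induction that this subalgebra, together with a twin when $d$ is even, is all of $\CH$ in our range. The use of bar constructions to bound generators follows the general approach to secondary stability of \cite{GKRW19}.

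\subsection{A free differential graded algebra}
Fix $q$ with $q^2=\zeta^{-1}$, and let $L$ be the pull-back of $\C_q$ to $M_n$. It is $\Sym_n$-equivariant and dual to $L_\zeta$. The resulting action of $\Alt_n$ agrees with the natural one on $H^*(F_n)_\zeta$, because on $M_n/\Alt_n$ both local systems are pulled back from $\C^*$ by $\prod_{i<j}(z_i-z_j)$.

For a finite dimensional vector space $V$, let $C(n)$ be the Salvetti chain complex of $B_n$ with coefficients in $\C_q\ot V^{\ot n}$, where $B_n$ permutes the factors. Then
\[
H_*(C(n))=\big(H_*(M_n,L)\ot V^{\ot n}\big)_{\Sym_n}.
\]
Everything below is natural in $V$. We recover $H_*(M_n,L)$ as the multilinear part for $V=\C^n$, and we pass freely between the two forms.

The Salvetti complex has one cell for each composition of $n$, and the product of the complexes of $B_m$ and $B_n$ is a subcomplex of that of $B_{m+n}$. Thus $C=\bigoplus_{n\ge0}C(n)$ is a differential graded algebra, whose product is juxtaposition of configurations. As an algebra it is free on the top cells $\Gamma_m\cong V^{\ot m}$, $m\ge1$, where $\Gamma_m$ has size $m$ and degree $m-1$ (see \cite{DPS01,ETW17}). The differential splits a letter into two smaller ones. So we may filter $C$ by the size of the last letter, and for $n\ge1$
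\begin{equation}\label{eq:filt}
\mathrm{gr}\,C(n)=\bigoplus_{m=1}^nC(n-m)\ot\Gamma_m,
\end{equation}
with zero differential on $\Gamma_m$.

\begin{lemma}\label{lem:van}
For any root of unity $\zeta$, let $\nu(n)$ be the number of non-resonant integers in $[0,n]$. Then $H_j(M_n,L)=0$ for $j<\nu(n)$.
\end{lemma}

\begin{proof}
We may assume that $n\ge1$ is resonant. By induction, the $m$-th summand of \eqref{eq:filt} has homology in degrees at least $\nu(n-m)+m-1\ge\nu(n)$.
\end{proof}

In the prime power case $\nu(kh)=\nu(kh+1)=k(h-2)$, which proves Theorem \ref{thm:main}(1). Until Section \ref{sec:app} we stay in this case, and we choose $q$ so that $-q$ has order $h$. Then $q$ has order $2h$ if $d$ is odd, and order $h$ if $d$ is even.

Let $C^{(a)}=\bigoplus_{n\equiv a\bmod h}C(n)$. Let $R$ be $C^{(0)}$ with the degrees in $C(kh)$ lowered by $k(h-2)$. To fix signs, $R=\bigoplus_kC(kh)\tau^k\subset C\ot\C[\tau]$, where $\tau$ has degree $2-h$. Put $\CH=H_*(R)$. Write $\CH_{k,i}$ for the part of degree $i$ coming from $C(kh)$, call $k$ the \emph{weight}, and put $\CH_i=\bigoplus_k\CH_{k,i}$. By Lemma \ref{lem:van}, $\CH_i=0$ for $i<0$.

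\begin{proposition}\label{prop:tor}
In weight $k$, $\Tor^R(\C,\C)$ vanishes in degrees less than $k$.
\end{proposition}

\begin{proof}
Let $\Phi=\C\ot^{\mathbf L}_{C^{(0)}}(-)$. The filtration \eqref{eq:filt} is by left submodules, and $C^{(a)}$ is acyclic unless $a\equiv0,1$. So the graded pieces which are not acyclic are
\begin{align*}
&C^{(0)}\ot\Gamma_{jh+1}\ (j\ge0),\quad C^{(1)}\ot\Gamma_{jh}\ (j\ge1)&&\text{for }C^{(1)},\\
&C^{(0)}\ot\Gamma_{jh}\ (j\ge1),\quad C^{(1)}\ot\Gamma_{jh-1}\ (j\ge1)&&\text{for the augmentation ideal }C^{(0)}_+.
\end{align*}
We claim that in size $kh+1$ the homology of $\Phi(C^{(1)})$ lies in degrees at least $k(h-1)$. Indeed, $\Gamma_{kh+1}$ has degree $kh$, and by induction on $k$ the other pieces contribute in degrees at least $(k-j)(h-1)+jh-1\ge k(h-1)$.

The second line now shows that in size $kh$ the homology of $\Phi(C^{(0)}_+)$ lies in degrees at least $k(h-1)-1$. In positive sizes $\Phi(\C)$ is the suspension of $\Phi(C^{(0)}_+)$. Subtracting $k(h-2)$ gives the result.
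\end{proof}

\begin{corollary}\label{cor:gen}
Suppose that $k>i+1$, and that $\Tor_p^{\CH}(\C,\C)$ vanishes in weight $k$ and internal degree $i+2-p$ for all $p\ge3$. Then every element of $\CH_{k,i}$ is decomposable. In particular, $\CH_0$ is generated by $\CH_{1,0}$.
\end{corollary}

\begin{proof}
In the bar spectral sequence $\Tor^{\CH}(\C,\C)\Rightarrow\Tor^R(\C,\C)$, the indecomposables of $\CH_{k,i}$ lie in $\Tor_1$, in total degree $i+1$. They support no differential, and by hypothesis they receive none. So they vanish by Proposition \ref{prop:tor}.
\end{proof}

\subsection{Adding a point}

\begin{lemma}\label{lem:point}
Let $n=kh$ with $k\ge1$, and $b=k(h-2)$. Adding a distant point gives an isomorphism $H_b(M_n,L)\to H_b(M_{n+1},L)$. If \eqref{eq:cup} is bijective for $n$ and all $i\le i_0$, then the same holds for $n+1$.
\end{lemma}

\begin{proof}
Define $f:U_{n+1}\to U_n$ by $(z_0,\dots,z_n)\mapsto(w_1,\dots,w_n)$, where $w_i=(z_i-z_0)^{-1}$. The monodromy of $f^*L_\zeta$ is $\zeta$ around $z_i=z_j$ for $i,j\geq1$, and $\zeta^{1-n}=\zeta$ around $z_i=z_0$. Hence $f^*L_\zeta\cong L_\zeta$.

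The map $f$ is a bundle whose fibre is $\C$ minus $n$ points. The classes $1$ and $d\log(w_i/(w_1-w_2))$ restrict to a basis of the cohomology of the fibre. If $\Xi$ is their span, the Leray--Hirsch theorem gives
\[
H^*(U_{n+1},L_\zeta)=H^*(U_n,L_\zeta)\ot\Xi,\qquad H^*(U_{n+1})=H^*(U_n)\ot\Xi.
\]
This proves the second assertion, and shows that $f$ is an isomorphism on twisted homology in degree $b$. Adding a distant $z_0$ and applying $f$ is homotopic to the projection $M_n\to U_n$. The first assertion now follows from \eqref{eq:eigen}.
\end{proof}

\section{Operations on twisted homology}

\subsection{A two-coloured operad}
Insertion of one configuration into a point of another makes the spaces $H_*(M_n)$ into the Gerstenhaber operad \cite{Coh76}. It is generated by a commutative product and a bracket of degree $1$, and its free algebras are the free graded commutative algebras on free Lie algebras. We need a twisted version. For strict associativity one may replace $M_n$ by the space of little discs.

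Consider finite sets $I$ whose elements are either \emph{charged} or \emph{neutral}, and whose set $I_1$ of charged elements has size $kh+\epsilon$ with $\epsilon\in\{0,1\}$. Call $I$ itself charged if $\epsilon=1$, and neutral otherwise. Let $L_I$ be the pull-back of $L$ along $M_I\to M_{I_1}$. By Leray--Hirsch, $H_*(M_I,L_I)$ vanishes below degree $k(h-2)$, and in this \emph{bottom degree} it equals the homology of $M_{I_1}$. By Theorem \ref{thm:DPS}, the $\Sym(I_1)$-coinvariants of the bottom group form a graded line $\Lambda_I$. Let $\eta_I$ be the projection onto $\Lambda_I$.

Suppose that $j\in I$ has the same colour as $J$, and let $c:M_I\times M_J\to M_{I\circ_jJ}$ be insertion. Since $\zeta^h=1$, comparison of monodromies gives $c^*L_{I\circ_jJ}\cong L_I\boxtimes L_J$.

\begin{lemma}\label{lem:eta}
In bottom degree, $\eta_{I\circ_jJ}\circ c_*$ is the composite of $\eta_I\ot\eta_J$ and an isomorphism $\Lambda_I\ot\Lambda_J\to\Lambda_{I\circ_jJ}$.
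\end{lemma}

\begin{proof}
If $j$ is neutral, every bottom class of $M_I$ has a representative in which $j$ is distant from the other points. So $c_*$ is juxtaposition, which is equivariant and passes to coinvariants. It is non-zero there by Corollary \ref{cor:gen} for $V=\C$ and Lemma \ref{lem:point}.

If $j$ is charged, fix $j'\in J_1$. By Lemma \ref{lem:point}, a bottom class of $M_J$ is the juxtaposition of $j'$ with a bottom class $a$ on $J_1\setminus\{j'\}$. Its image under $\eta_J$ is a fixed non-zero multiple of $\eta(a)$. Inserting it at $j$ amounts to inserting $a$ at a new neutral point next to $j$, so the first case applies.
\end{proof}

Define a graded local system and a non-negatively graded vector space by
\[
\LL_I=L_I\ot\Lambda_I^{-1},\qquad\CO(I)=H_*(M_I,\LL_I).
\]
We regard $\eta_I$ as a non-zero cohomology class of total degree $0$ with coefficients in $\LL_I^{-1}$. By Lemma \ref{lem:eta} there is a unique isomorphism $c^*\LL_{I\circ_jJ}\cong\LL_I\boxtimes\LL_J$ under which $c^*\eta=\eta\times\eta$. Uniqueness makes these isomorphisms associative and equivariant. Hence $\CO$ is a two-coloured operad, and the cap product
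\[
\varphi=\eta_I\cap(-):\CO(I)\longrightarrow H_*(M_I)
\]
respects composition.

If $|I_1|\le1$ then $\CO(I)=H_*(M_I)$. So products and brackets are defined, and obey the Gerstenhaber identities, as long as at most one argument is charged. Write $\CO(m)$ when there are $m$ inputs, all charged. The neutral part of the free $\CO$-algebra on the charged space $V$, with a unit adjoined, is the algebra $\CH$. Here $\Lambda_{kh}$ is identified with $\Lambda_h^{\ot k}$ by juxtaposition. Thus $\CH$ is a Gerstenhaber algebra, and $\varphi$ is a homomorphism from $\CH$ to
\[
D=\bigoplus_k\big(H_*(M_{kh})\ot V^{\ot kh}\big)_{\Sym_{kh}},
\]
which is a subalgebra of the free Gerstenhaber algebra on $V$.

\begin{lemma}\label{lem:move}
Let $f\in\CO(m)_i$ and let $a$ be a neutral input. There are $f_{jl}\in\CO(m)_{i-1}$ such that, with the Koszul sign rule understood,
\begin{align}
f(x_1,\dots,ax_j,\dots,x_m)&=a\,f(x_1,\dots,x_m)+\sum_lf_{jl}(x_1,\dots,[a,x_l],\dots,x_m),\label{eq:move}\\
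[a,f(x_1,\dots,x_m)]&=\sum_lf(x_1,\dots,[a,x_l],\dots,x_m).\label{eq:der}
\end{align}
In particular, operations of degree $0$ are multilinear over neutral elements.
\end{lemma}

\begin{proof}
Let $p$ forget the point $a$, and let $\theta_l$ be the cohomology class measuring the winding of $a$ around $x_l$. By Leray--Hirsch, a class $\alpha$ is determined by $p_*\alpha$ and the $m$ classes $p_*(\theta_l\cap\alpha)$.

For $\alpha=g(\dots,[a,x_l],\dots)$ all of these vanish, except that $p_*(\theta_l\cap\alpha)=g$. So such classes span $\ker p_*$. Both $f(\dots,ax_j,\dots)$ and $af$ have image $f$ under $p_*$, which gives \eqref{eq:move}. For $\alpha=[a,f]$ we have $p_*\alpha=0$ and $p_*(\theta_l\cap\alpha)=f$ for all $l$, which gives \eqref{eq:der}.
\end{proof}

\subsection{The algebra $\CH_0$}
By Theorem \ref{thm:DPS}, there is a unique symmetric operation $y\in\CO(h)_0$ with $\varphi(y)=x_1\cdots x_h$. Applying that theorem to $-q$, we see that the antisymmetric operations in $\CO(kh)_0$, $k\ge1$, form a line if $d$ is even, and are zero if $d$ is odd. Let $\ov y$ span those in $\CO(h)_0$, so that $\ov y=0$ for odd $d$.

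By Lemma \ref{lem:point}, the $\Sym_h$-invariants of $\CO(h+1)_0$ form a line. This line contains the non-zero space of $\Sym_{h+1}$-invariants. Therefore
\begin{equation}\label{eq:exch}
x_0\,y(x_1,\dots,x_h)\quad\text{is symmetric in }x_0,\dots,x_h.
\end{equation}

Let $\CY$ and $\ov\CY$ be the subalgebras of $\CH_0$ generated by the values on $V$ of $y$ and $\ov y$ respectively. Their subscripts will denote weights.

\begin{proposition}\label{prop:H0}
We have $\CH_0=\C\oplus\CY_+\oplus\ov\CY_+\oplus E'$, where $E'$ has weight $1$ and annihilates the positive weight part of $\CH_0$, and $\CY_+\ov\CY_+=0$. As algebras, $\CY\cong\bigoplus_kS^{kh}V$, and $\ov\CY\cong\bigoplus_k\bigwedge^{kh}V$ if $d$ is even.
\end{proposition}

\begin{proof}
We first show that for $e,e'\in\CO(h)_0$ the product $ee'\in\CO(2h)_0$ is fixed by $\Alt_{2h}$. The argument is that of a sliding puzzle (cf.\ \cite{Wil74}). Put $\hat e=x_0\,e(x_1,\dots,x_h)$. By Lemma \ref{lem:point}, for each $j$ we can write $\hat e=x_je_j$, where $e_j$ is an operation on the other $h$ inputs. Define $\hat e'$ and $e'_l$ likewise.

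Place $2h+1$ labels in the $2h+2$ slots of $\hat e$ and $\hat e'$, leaving a hole. Give the placement the value $e_j\hat e'$ if the hole is slot $j$ of $\hat e$, and the value $\hat ee'_l$ if it is slot $l$ of $\hat e'$. Moving a label $x$ from one operation into a hole in the other does not change the value, which is $x\,e_je'_l$ both before and after. Moving the hole along a circuit $0,l,j,l',0$, where $0,j$ are slots of $\hat e$ and $l,l'$ are slots of $\hat e'$, permutes the labels in $l,j,l'$ cyclically. These $3$-cycles generate $\Alt_{2h+1}$. So $x_0ee'$ is fixed by $\Alt_{2h+1}$, and by Lemma \ref{lem:point}, $ee'$ is fixed by $\Alt_{2h}$.

Let $k\ge2$. By Corollary \ref{cor:gen}, $\CO(kh)_0$ is spanned by products of $k$ operations on blocks of size $h$. The alternating groups of the pairs of blocks generate $\Alt_{kh}$, which therefore acts trivially.

Let $E'$ correspond to the constituents of $\CO(h)_0$ other than the trivial and sign characters. These have no $\Alt_h$-coinvariants, so their products with $\CO(h)_0$ vanish. The product $y\ov y$ is negated by an even permutation, so it also vanishes. Hence $\CO(kh)_0$ is spanned by the symmetric operation $y^k$ and the antisymmetric operation $\ov y^k$. By Theorem \ref{thm:DPS}, $y^k\ne0$, and $\ov y^k\ne0$ when $d$ is even.
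\end{proof}

This proves Theorem \ref{thm:main}(2) for $n=kh$. For $n=kh+1$ the dimension is the same by Lemma \ref{lem:point}, and by Theorem \ref{thm:DPS} it is accounted for by the trivial and sign characters.

\begin{remark}\label{rem:sym}
If $d$ is even, we may replace $q$ by $-q$. This twists the action of $\Sym_n$ on $H_*(M_n,L)$ by the sign. It leaves the multilinear products of $\CH$ unchanged, and alters the insertion maps only by non-zero scalars. It interchanges $y$ and $\ov y$, and replaces $\eta,\varphi$ by a class $\ov\eta$ and a map $\ov\varphi$. So each statement below about $y$, being natural in $V$, has a counterpart for $\ov y$. By equivariance, $\varphi(\ov y)=0$ and $\ov\varphi(y)=0$.
\end{remark}

For a graded $\CH_0$-module $N$, write $\reg N\le r$ if $\Tor_p^{\CH_0}(\C,N)$ vanishes in weights above $r+p$ for all $p$. We regard $\CY$-modules as $\CH_0$-modules through the projection $\CH_0\to\CY$.

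\begin{lemma}\label{lem:lin}
The modules $\C$ and $\bigoplus_kS^{kh-p}V$, $p\ge0$, have linear free resolutions over both $\CH_0$ and $\CY$. In particular, an $\CH_0$-module concentrated in weights $0,\dots,r$ has $\reg\le r$.
\end{lemma}

\begin{proof}
This is the usual argument for Veronese rings. Order a basis of $V$. The weakly increasing words, cut into consecutive blocks of length $h$, give a basis of $\CY$. With a shorter last block they give a basis of the second module. The strictly increasing words do the same for $\ov\CY$ when $d$ is even. Each basis word is the lexicographically least factorisation of its monomial. A sequence of generators, including those in $E'$, is a basis word precisely when each adjacent pair is. So these algebras and modules have quadratic Gr\"obner bases, and this implies linearity \cite[Ch.~4]{PP05}.
\end{proof}

\section{Proof of the stability theorem}\label{sec:proof}

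Let $P$ and $\ov P$ be the Gerstenhaber subalgebras of $\CH$ generated by $\CY$ and $\ov\CY$. We bigrade $P$, $\ov P$ and $D$ in the same way as $\CH$. The algebra $P$ is spanned by products of Lie words in letters from $\CY_1$. If such a product has $i$ brackets, then at most $2i$ letters lie in words of length at least $2$. We call the other letters \emph{free}.

\begin{lemma}\label{lem:key}
The map $\varphi:P_{k,i}\to D_{k,i}$ is bijective for $k\ge2i+2$.
\end{lemma}

We defer the proof to \S\ref{sec:key}. Since $\varphi$ kills $\ov P$ in positive weight, the sum $P_{k,i}+\ov P_{k,i}$ is direct in this range.

\subsection{The induction}
We shall prove the statements
\begin{equation}\tag{$S_i$}
\CH_{k,i}=P_{k,i}\oplus\ov P_{k,i}\quad\text{for all }k\ge3i+2\text{ and all }V.
\end{equation}
Proposition \ref{prop:H0} gives $(S_0)$.

\begin{lemma}\label{lem:gen}
Let $i\ge1$, and assume $(S_j)$ for all $j<i$. Then $\CH_{k,i}$ consists of decomposable elements for $k>3i$.
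\end{lemma}

\begin{proof}
Let $1\le j<i$. We first show that $\reg\CH_j\le3j+1$. The module $D_j$ is a direct sum of modules $\bigoplus_kS^{kh-p}V$ with $p\le2j$, so $\reg D_j\le j$ by Lemma \ref{lem:lin}. Its truncation to weights at least $2j+2$ therefore has $\reg\le2j+2\le3j+1$.

Let $P'$ be the corresponding truncation of $P_j$. Its spanning products have free letters, so it is annihilated by $\ov\CY_+$ and $E'$. Hence it is an $\CH_0$-submodule of $\CH_j$, and by Lemma \ref{lem:key} it is isomorphic to the truncation of $D_j$. So $\reg P'\le3j+1$, and the same holds for $\ov P{}'$ by Remark \ref{rem:sym}. By $(S_j)$, the quotient $\CH_j/(P'\oplus\ov P{}')$ lies in weights at most $3j+1$. The bound on $\reg\CH_j$ follows.

Now filter the bar complex of $\CH$ by the number $s$ of entries of positive degree. In internal degree $j<i$, the graded pieces compute
\[
\C\ot^{\mathbf L}_{\CH_0}\CH_{j_1}\ot^{\mathbf L}_{\CH_0}\cdots\ot^{\mathbf L}_{\CH_0}\CH_{j_s}\ot^{\mathbf L}_{\CH_0}\C,\qquad j_1+\dots+j_s=j,
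\]
shifted by $s$. Since $\CH_0$ is central in $\CH$, we may compute these by tensoring minimal free resolutions over $\CH_0$. So $\Tor^{\CH}_p(\C,\C)$, in internal degree $j$, has weights at most
\[
\sum_{r=1}^s(3j_r+1)+(p-s)=3j+p.
\]
If $j=i+2-p$ and $p\ge3$, this is at most $3i$. Corollary \ref{cor:gen} now applies.
\end{proof}

\begin{lemma}\label{lem:w}
Let $w=y([a,x_1],x_2,\dots,x_h)$, where $x_l\in V$ and $a\in\CY_1+\ov\CY_1$. Consider a product of Lie words with $i-1$ brackets in all, whose letters are $w$ (once) and $k-2$ elements of $\CY_1$. If $k\ge2i+2$, this product lies in $P$.
\end{lemma}

\begin{proof}
We first show that $\CY_2w\subset P$. Put $\partial=[a,-]$. For $v\in V$, let $Y=y(v,\dots,v)$ and $z=y(x_1,v,\dots,v)$. By \eqref{eq:exch} and \eqref{eq:der},
\[
Yx_1=zv,\qquad Y\,\partial v=h^{-1}v\,\partial Y.
\]
Apply $\partial$ to the first identity and multiply by $Y$. This gives
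\[
Y^2\,\partial x_1=Yv\,\partial z+h^{-1}zv\,\partial Y-Yx_1\,\partial Y.
\]
The operation $y$ is multilinear over $\CH$, and the elements $Y^2$ span $\CY_2=S^{2h}V$. Hence $\CY_2w\subset\CY_2[a,\CY_1]$. If $a\in\CY_1$, this lies in $P$. If $a\in\ov\CY_1$, it is zero: for $Y_1,Y_2,Y_3\in\CY_1$ we have $aY_1=aY_2=0$, and so $0=Y_1[aY_2,Y_3]=Y_1Y_2[a,Y_3]$.

Write the given product as $u\,\Theta(w)$, where $u\in P$ and $\Theta$ is a composite of $r\ge0$ operators $[\lambda,-]$, each $\lambda$ being a Lie word in $\CY_1$. We use induction on $r$, with $k$ and $i$ fixed. At least $k-2-2(i-1)\ge2$ letters from $\CY_1$ are free, so $u=u'Z$ where $Z$ is a product of two of them. By the Leibniz rule,
\[
u\,\Theta(w)=u'\,\Theta(Zw)+\sum\pm u'\,\Theta'(Z)\,\Theta''(w),
\]
where each $\Theta''$ is a composite of fewer than $r$ operators. The first term lies in $P$. The others expand into products of the kind in the statement, with smaller $r$.
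\end{proof}

\begin{proposition}\label{prop:S}
The statement $(S_i)$ holds for all $i$.
\end{proposition}

\begin{proof}
Let $i\ge1$, assume $(S_j)$ for $j<i$, and let $k\ge3i+2$. By Lemma \ref{lem:gen}, the algebra generators of degree $j$, $1\le j\le i$, have weight at most $3j$. So a monomial in $\CH_{k,i}$ has at least two factors from $\CH_{1,0}$. By Proposition \ref{prop:H0},
\[
\CH_{k,i}=\CY_1\CH_{k-1,i}+\ov\CY_1\CH_{k-1,i}.
\]
By Remark \ref{rem:sym} it suffices to treat the first summand, and we work with multilinear parts.

Put $m=(k-1)h$. Let $N\subset\CO(kh)_i$ be the $\Sym_{kh}$-submodule generated by the operations
\[
g'(x_1,\dots,[y(u_1,\dots,u_h),x_l],\dots,x_m),\qquad g'\in\CO(m)_{i-1}.
\]
By $(S_{i-1})$, $g'$ is a linear combination of products of Lie words whose letters are either all $y$ or all $\ov y$. So $N\subset P+\ov P$, by Lemma \ref{lem:w} and its counterpart for $\ov y$.

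Let $g\in\CO(m)_i$. By \eqref{eq:move}, for each $j$,
\[
y(u_1,\dots,u_h)\,g(x_1,\dots,x_m)\equiv g(x_1,\dots,y(u_1,\dots,u_h)x_j,\dots,x_m)\pmod N.
\]
By \eqref{eq:exch}, the right side is symmetric in $u_1,\dots,u_h,x_j$. As $j$ is arbitrary, the class of $yg$ modulo $N$ is fixed by $\Sym_{kh}$. So $yg$ is congruent to its average, which lies in
\[
\CO(kh)_i^{\Sym_{kh}}\cong H_{k(h-2)+i}(B_{kh},\C_q).
\]
By Theorem \ref{thm:DPS}, this space is zero if $i\ge2$, and is a line if $i=1$. In the latter case it lies in $P$ by Lemma \ref{lem:key}, because $H_1(M_{kh})$ has a non-zero invariant. Hence $yg\in P+\ov P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $n=kh$ with $k\ge3i+2$. By Proposition \ref{prop:S}, Lemma \ref{lem:key} and Remark \ref{rem:sym}, the map
\[
\varphi:H_{b+i}(M_n,L)\to H_i(M_n)\quad\text{or}\quad(\varphi,\ov\varphi):H_{b+i}(M_n,L)\to H_i(M_n)^{\oplus2}
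\]
is bijective, according as $d$ is odd or even. The class $\eta$, or the pair $\eta,\ov\eta$, is a basis of $H^b(M_n,L_\zeta)$. So the dual map is the cup product
\[
H^b(M_n,L_\zeta)\ot H^i(M_n)\to H^{b+i}(M_n,L_\zeta).
\]
By \eqref{eq:eigen}, this is the direct sum of the maps \eqref{eq:cup} for $i$ and $i-1$. The case $n=kh+1$ follows from Lemma \ref{lem:point}.
\end{proof}

\subsection{Differentials on the Veronese cone}\label{sec:key}
It remains to prove Lemma \ref{lem:key}. Let $\Omega$ be the module of K\"ahler differentials of $\CY\subset S(V)$. In the next lemma, tensor products of $\CY$-modules are taken over $\CY$.

\begin{lemma}\label{lem:omega}
For $p\ge1$ and $k\ge p+2$, the natural map from the weight $k$ part of $\Omega^{\ot p}$ to $S^{kh-p}V\ot V^{\ot p}$ is bijective.
\end{lemma}

\begin{proof}
By naturality we may assume that $\dim V\ge2$. Let $N=\bigoplus_{k\ge1}S^{kh-1}V\ot V$, and consider first $\Omega\to N$. It is injective in weight $1$. In weight $k\ge2$, $\Omega$ is a quotient of $S^{(k-1)h}V\ot S^hV$. By Pieri's rule, its highest weights for $\mathrm{GL}(V)$ are among $(kh-c,c)$, $0\le c\le h$.

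Let $v,x$ be the first two basis vectors of $V$, and put $y_r=v^{h-r}x^r$. The $(kh-c,c)$-weight space is spanned by elements $m_r=f_r\,dy_r$, $0\le r\le c$, where $f_r$ is the appropriate monomial in $v,x$. For $c=1$, the images of $m_0,m_1$ span the corresponding weight space of $N$. This space meets both constituents of $S^{kh-1}V\ot V$, so the map is onto for $k\ge2$.

If $k\ge3$, then $y_0$ divides $f_r$. Differentiating $y_0y_r=y_1y_{r-1}$ gives $m_r+m_0=m_{r-1}+m_1$. So for $c\ge1$ the weight space has dimension at most $2$, which is its dimension in $N$. Hence the map is injective for $k\ge3$. Thus the kernel $\kappa$ of $\Omega\to N$ lies in weight $2$, and its cokernel $\kappa'$ lies in weight $1$.

By Lemma \ref{lem:lin}, $\CY$ is quadratic, and both $\Omega$ and $N$ have generators in weight $1$ and relations in weight $2$. A tensor product $X$ of $p-1$ of these modules then has generators in weight $p-1$ and relations in weight $p$. So $\kappa\ot X$, $\Tor_1^{\CY}(\kappa',X)$ and $\kappa'\ot X$ vanish in weights at least $p+2$, and there $\Omega\ot X\to N\ot X$ is bijective. Changing one factor at a time, we may replace $\Omega^{\ot p}$ by $N^{\ot p}$.

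Apart from the factor $V^{\ot p}$, the weight $k$ part of $N^{\ot p}$ is spanned by elements $f\cdot(g_1\ot\dots\ot g_p)$, where the $g_r$ are monomials of degree $h-1$ and $f\in\CY_{k-p}$ is a monomial. Since $k>p$, any variable of $f$ may be exchanged with any variable of any $g_r$. So the element depends only on the product $fg_1\cdots g_p$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
The case $i=0$ is contained in Proposition \ref{prop:H0}. For $i\ge1$, filter $P$ and the free Gerstenhaber algebra on $V$ by the powers of their ideals of elements of positive degree. Give $D$ the induced filtration. Fix $1\le s\le i$ and put $p=i+s\le2i$. Let $Z\subset H_i(M_p)$ be the span of the multilinear products of $s$ Lie words of length at least $2$. Then
\[
\mathrm{gr}^sD_{k,i}=Z\ot_{\Sym_p}\big(S^{kh-p}V\ot V^{\ot p}\big).
\]
By the Leibniz rule, a Lie word of length at least $2$ in elements of $\CY$ is a derivation in each letter, modulo products of two such words. So evaluation defines a surjection $Z\ot_{\Sym_p}\Omega^{\ot p}\to\mathrm{gr}^sP_i$. Its composite with $\mathrm{gr}\,\varphi$ is induced by the map of Lemma \ref{lem:omega}, and so is bijective in weights $k\ge2i+2$. Hence $\mathrm{gr}\,\varphi$ is bijective in these weights, and so is $\varphi$.
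\end{proof}

\section{Applications}\label{sec:app}

We can now describe the whole of $H^j(F_n)$ in a range. The characters of $H^*(U_n)$ which appear below are known from \cite{LS86}.

\begin{corollary}\label{cor:all}
Let $n\ge3$, $k=\lfloor n/3\rfloor$ and $3j\le4k-2$. Put $c=0$ if $n\equiv2\pmod3$, and $c=2$ otherwise.
\begin{enumerate}
\item Every eigenvalue of the monodromy on $H^j(F_n)$ is a cube root of unity. The eigenspace for $1$ is $H^j(U_n)$, and if $c=0$ there is no other.
\item If $c=2$, the eigenspaces of the two primitive cube roots are each isomorphic to $H^{j-k}(U_n)$ as $\Alt_n$-modules. One has Hodge type $(j,j-k)$, and the other has type $(j-k,j)$.
\item Let $F$ be the non-reduced Milnor fibre of $\Sym_n$, and let $\varepsilon$ be the sign character. For every representation $\rho$ of $\Sym_n$,
\[
\langle\rho,H^j(F)\rangle=\langle\rho\oplus\rho\varepsilon,H^j(U_n)\rangle+c\,\langle\rho\oplus\rho\varepsilon,H^{j-k}(U_n)\rangle.
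\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\zeta$ have order $d\ne1,3$, not necessarily a prime power. Resonance of all of $m,m+1,m+2$ would make $d$ divide $m$ and $m+1$. For $m,m+1,m+3$ it would make $d$ divide $m$ and $2m+3$. For $m,m+2,m+3$ it would make $d$ divide $2m+1$ and $m+2$. Each is impossible. So any three consecutive integers include a non-resonant one, and any four include two. Hence $\nu(n)\ge(n-1)/2>j$, and (1) follows from Lemma \ref{lem:van}.

Theorem \ref{thm:main} with $d=h=3$ gives the first sentence of (2). Part (3) follows, since $H^*(F)$ is induced from the $\Alt_n$-module $H^*(F_n)$.

For the Hodge types, it suffices by \eqref{eq:cup} to show that $H^k(F_n)_\zeta$ has type $(k,0)$ or $(0,k)$ when $\zeta$ has order $3$. We use the triple covers obtained by adjoining a cube root of $\prod_{r<s}(z_r-z_s)$. The algebraic map $f$ of Lemma \ref{lem:point} lifts to the corresponding covers, so we may assume that $n=3k$.

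Let $O\subset M_3^k\times\C$ be the Zariski open set of those $(z^{(1)},\dots,z^{(k)},t)$ for which the $k$ triples $r+tz^{(r)}$ are mutually disjoint. Where $t\ne0$, these triples define a map to $M_n$. The pull-back of $\prod(z_r-z_s)$ is $t^{3k}$ times a unit on $O$, so the triple cover extends over $O$. Therefore $\alpha\mapsto\mathrm{Res}_{t=0}(d\log t\wedge\alpha)$ defines a map
\[
H^k(M_n,L_\zeta)\longrightarrow H^1(M_3,L_\zeta)^{\ot k}
\]
which respects Hodge types. Up to a non-zero scalar it is dual to juxtaposition, so it is injective by Corollary \ref{cor:gen}. Finally, $F_3$ is the product of $\C$ and the cubic curve $x_1x_2(x_1+x_2)=1$, so $H^1(F_3)_\zeta$ is a line of type $(1,0)$ or $(0,1)$.
\end{proof}

\begin{example}
For $n=15$ the monodromy is trivial below degree $5$. Each primitive cube root of unity has multiplicity $1$ on $H^5(F_{15})$ and multiplicity $104$ on $H^6(F_{15})$. No other eigenvalue except $1$ occurs in these degrees.
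\end{example}

\appendix
\section{Comparison with the computed cases}

The table gives the Poincar\'e polynomial of $F_n$, taken from the appendix of \cite{LZ22}, minus that of $U_n$. In each row the lowest term is the one given by Theorem \ref{thm:main}(2) with $k=2$. These computations are not used in the proofs.

\begin{center}
\begin{tabular}{c|l|l}
$n$&difference&source of the lowest term\\\hline
$6$&$2t^2+52t^3+386t^4$&$d=3$: two eigenvalues, each of multiplicity $1$\\
$7$&$2t^2+40t^3+242t^4+2604t^5$&$d=3$: two eigenvalues, each of multiplicity $1$\\
$8$&$2t^4+844t^5+20282t^6$&$d=2$: one eigenvalue, of multiplicity $2$
\end{tabular}
\end{center}

\end{document}
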